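# A short proof of the Hernández–Vera theorem on restricted nonlinear approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernández and Vera proved that the upper and lower Temlyakov properties of a quasi-Banach sequence lattice are equivalent to Jackson and Bernstein inequalities, and to embeddings between restricted approximation spaces and weighted Lorentz spaces. We prove their theorem in full generality directly from the definitions, using one telescoping lemma and a change of variable. The proof needs no interpolation theory, Aoki–Rolewicz renorming, Hardy or Minkowski inequality, or regularization of the weight. We also show that their growth hypothesis on the weight is optimal, and determine what holds without it.

## 1. The theorem

Let $\mathcal D$ be a countable set, and let $\nu$ be a measure on it that gives each point positive finite mass. Let $f\subset S=\mathbb C^{\mathcal D}$ be a quasi-Banach space in which convergence implies coordinatewise convergence. Put $\|x\|=\infty$ for $x\notin f$. We assume that $f$ is a lattice and denote its quasi-triangle constant by $\kappa\ge1$, so that
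$$|x|\le|y|\ \Longrightarrow\ \|x\|\le\|y\|,\qquad \|x+y\|\le\kappa(\|x\|+\|y\|).$$
For $x\in S$ and $t>0$ define
$$\Sigma_t=\{y\in S:\nu(\operatorname{supp}y)\le t\},\qquad \sigma_x(t)=\inf_{y\in\Sigma_t}\|x-y\|,$$
$$x^*(t)=\inf\{\lambda>0:\nu\{|x|>\lambda\}\le t\}.$$

The class $\mathbb W$ consists of the continuous, nondecreasing, unbounded functions $\eta$ on $[0,\infty)$ with $\eta(0)=0$ that are doubling: $\eta(2t)\le C\eta(t)$. Such functions are positive on $(0,\infty)$. We write $\eta\in\mathbb W_+$ if in addition $\sup_{t>0}\eta(s_0t)/\eta(t)<1$ for some $s_0\in(0,1)$.

Fix $\xi>0$, $0<\mu\le\infty$, $\eta\in\mathbb W$ and a strictly positive sequence $u\in S$. For measurable $F:(0,\infty)\to[0,\infty]$ put
$$N(F)=N_{\xi,\mu}(F)=\Big(\int_0^\infty\big(t^\xi F(t)\big)^\mu\,\frac{dt}t\Big)^{1/\mu},$$
with $N(F)=\sup_t t^\xi F(t)$ if $\mu=\infty$. The approximation space $\mathcal A=\mathcal A^\xi_\mu$ and the Lorentz space $\mathcal L=\mathcal L^\xi_\mu$ consist of the $x\in S$ for which, respectively,
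$$\|x\|_{\mathcal A}=N(\sigma_x)<\infty,\qquad \|x\|_{\mathcal L}=N\big(\eta\cdot(ux)^*\big)<\infty .$$
These are the spaces $\mathcal A^\xi_\mu(f,\nu)$ and $\ell^\mu_{\xi,\eta}(\mathbf u,\nu)$ of [HV]. Neither need be contained in $f$. Allowing points of infinite mass would add nothing, since all members of $\Sigma_t$, $\mathcal A$ and $\mathcal L$ would vanish there.

**Theorem 1** ([HV, Theorems 2.6.1 and 2.7.2]). *If $\eta\in\mathbb W_+$, the following are equivalent.*

- **(J1)** $\|1_\Gamma/u\|\lesssim\eta(\nu(\Gamma))$ *whenever* $\nu(\Gamma)<\infty$.
- **(J2)** $\|x\|_{\mathcal A}\lesssim\|x\|_{\mathcal L}$ *for all* $x\in\mathcal L$.
- **(J3)** $\sigma_x(t)\lesssim t^{-\xi}\|x\|_{\mathcal L}$ *for all* $t>0$ *and* $x\in\mathcal L$.

*If $\eta\in\mathbb W$, the following are equivalent.*

- **(B1)** $\eta(\nu(\Gamma))\lesssim\|1_\Gamma/u\|$ *whenever* $\nu(\Gamma)<\infty$.
- **(B2)** $\|x\|_{\mathcal L}\lesssim t^\xi\|x\|$ *for all* $t>0$ *and* $x\in\Sigma_t\cap f$.
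- **(B3)** $\|x\|_{\mathcal L}\lesssim\|x\|_{\mathcal A}$ *for all* $x\in\mathcal A$.

Conditions (J1) and (B1) are the upper and lower Temlyakov properties. Implied constants may depend on the fixed data, but never on $x$, $t$, $\Gamma$ or a running index.

## 2. Earlier proofs and what is new

Restricted approximation was introduced by Cohen, DeVore and Hochmuth [CDH]. Kerkyacharian and Picard [KP] treated power weights $\eta$, with approximation spaces contained in the ambient space. Garrigós, Hernández and de Natividade [GHN] treated general weights for the counting measure. The full statement is due to Hernández and Vera [HV].

Three implications carry the work. The simplest earlier proofs that I know use the following tools.

| Implication | General $\nu$, in [HV] | Shorter proof for the counting measure | This paper |
|---|---|---|---|
| (J1)⇒(J2) | Aoki–Rolewicz theorem, $C^1$ regularization of $\eta$, an integration lemma from [KP], Hardy's inequality | [GHN, Theorem 3.1]: Aoki–Rolewicz theorem, discretization of both quasi-norms, Minkowski's inequality | Lemma 2 and a change of variable |
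| (J3)⇒(J1) | Nested sets as in [GH, KP], Aoki–Rolewicz theorem, a summation lemma for powers of $\eta$ | — | Nested sets and Lemma 2 |
| (B1)⇒(B3) | A representation theorem, identification of $\mathcal A$ as an interpolation space, reiteration, interpolation of weighted Lorentz spaces | Berasategui, Berná and García [BBG, §3]: a pointwise bound | The same bound, for general $\nu$ |

**The new simplification is in the Jackson half.** The earlier proofs cut a sequence into dyadic layers, renorm $f$ so that some power $\|\cdot\|^\rho$ is subadditive, and then estimate a sum of $\rho$-th powers inside a $\mu$-th power. We also use layers, but choose their ratio large in terms of $\kappa$. The given quasi-triangle inequality then suffices, and it bounds $\sigma_x$ by a *supremum* of dilates of $\eta x^*$. The exponent $\rho$ never appears, so there is no mixed norm to estimate. The same lemma proves the converse. For the Bernstein half, I claim only the observation that the argument of [BBG] works for every measure.

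Section 3 is the entire proof of Theorem 1 and uses no cited result. The other two sections are supplements. Section 4 sharpens the theorem, with a result I have not found in the literature. Section 5 reproves the main applications in [HV].

## 3. Proof of Theorem 1

Replacing $x$ by $ux$ and $\|\cdot\|$ by $\|\cdot/u\|$, we may assume $u=1$. By the definition of $x^*$ and the continuity of $\nu$ from below,
$$x^*(t)\le\lambda\iff\nu\{|x|>\lambda\}\le t\qquad(0\le\lambda<\infty).\tag{1}$$
In particular $(1_\Gamma)^*=1_{(0,\nu(\Gamma))}$. The functional $N$ is monotone and homogeneous, and
$$N\big(F(a\,\cdot)\big)=a^{-\xi}N(F),\qquad N\big(\sup_jF_j\big)\le\big\|(N(F_j))_j\big\|_{\ell^\mu},\tag{2}$$
$$N(1_{(0,t)})\approx t^\xi,\qquad N(\eta1_{(0,t)})\approx t^\xi\eta(t).\tag{3}$$
Here (2) follows from a change of variable and from $\sup_jF_j^\mu\le\sum_jF_j^\mu$; for $\mu=\infty$, exchange the suprema. For the second part of (3), use $\eta\le\eta(t)$ on $(0,t)$ and $\eta\gtrsim\eta(t)$ on $(t/2,t)$.

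**Lemma 2.** *If $x_0,x_1,\ldots\in S$ tend to $0$ coordinatewise, then*
$$\|x_0\|\le2\kappa^2\sup_{j\ge0}\,(2\kappa)^j\|x_j-x_{j+1}\|.$$

This is a form of the Riesz–Fischer property of quasi-Banach spaces; compare [M].

*Proof.* Suppose that the supremum $M$ is finite. For $m>n$, the quasi-triangle inequality gives
$$\|x_n-x_m\|\le\sum_{j=n}^{m-1}\kappa^{j+1}\|x_j-x_{j+1}\|\le2^{1-n}\kappa M.$$
So $(x_0-x_m)_m$ is Cauchy in $f$ and bounded by $2\kappa M$. Its limit in $f$ has quasi-norm at most $2\kappa^2M$, and equals its coordinatewise limit $x_0$. ∎

**(J1)⇒(J2).** Let $x\in\mathcal L$ and $F=\eta x^*$. Since $F\ge x^*(t)\,\eta1_{(0,t)}$, (3) shows that $x^*(t)$ is finite and tends to $0$ as $t\to\infty$. Put $a=(4\kappa)^{1/\xi}$, fix $t>0$, and set
$$x_j=x\,1_{\{|x|\le x^*(a^jt)\}}\qquad(j\ge0).\tag{4}$$
Then $x_j\to0$ coordinatewise. By (1), $x-x_0\in\Sigma_t$ and $x_j-x_{j+1}\in\Sigma_{a^{j+1}t}$. Also $|x_j-x_{j+1}|\le x^*(a^jt)$. Hence (J1) and doubling give $\|x_j-x_{j+1}\|\lesssim F(a^jt)$, and Lemma 2 yields
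$$\sigma_x(t)\le\|x_0\|\lesssim\sup_{j\ge0}\,(2\kappa)^jF(a^jt).\tag{5}$$
By (2), the value of $N$ on the $j$-th function in this supremum is $2^{-j}N(F)$, and therefore $N(\sigma_x)\lesssim N(F)$.

**(J2)⇒(J3).** Since $\sigma_x\ge\sigma_x(t)1_{(0,t)}$, (3) gives $t^\xi\sigma_x(t)\lesssim\|x\|_{\mathcal A}\lesssim\|x\|_{\mathcal L}$.

**(J3)⇒(J1).** Fix $\delta\in(0,1)$ and let $\nu(\Gamma)\le t$. By (J3) and (3), some $y\in\Sigma_{\delta t}$ satisfies $\|1_\Gamma-y\|\le C_\delta\eta(t)$. Taking $\Gamma'=\Gamma\cap\operatorname{supp}y$, we obtain:

> **(P$_\delta$)** If $\nu(\Gamma)\le t$, there is $\Gamma'\subset\Gamma$ with $\nu(\Gamma')\le\delta t$ and $\|1_{\Gamma\setminus\Gamma'}\|\le C_\delta\,\eta(t)$.

Since $\eta\in\mathbb W_+$, a suitable power $\delta$ of $s_0$ satisfies $\eta(\delta s)\le\eta(s)/(2\kappa)$ for all $s$. Given $\Gamma$ with $0<t=\nu(\Gamma)<\infty$, iterate (P$_\delta$) to get $\Gamma=\Gamma_0\supset\Gamma_1\supset\cdots$ with
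$$\nu(\Gamma_j)\le\delta^jt,\qquad\|1_{\Gamma_j}-1_{\Gamma_{j+1}}\|\lesssim\eta(\delta^jt)\le(2\kappa)^{-j}\eta(t).$$
The intersection of the $\Gamma_j$ is null, hence empty. Lemma 2 gives $\|1_\Gamma\|\lesssim\eta(t)$.

**(B1)⇒(B3).** Let $y\in\Sigma_t$ and $0<\lambda<x^*(2t)$. By (1), the set $\{|x|>\lambda\}\setminus\operatorname{supp}y$ has measure greater than $t$. So does some finite subset $\Gamma$ of it. Hence
$$\|x-y\|\ge\lambda\|1_\Gamma\|\gtrsim\lambda\eta(t)\gtrsim\lambda\eta(2t).$$
Thus $\eta(2t)x^*(2t)\lesssim\sigma_x(t)$. Apply $N$ and use (2).

**(B3)⇒(B2).** If $x\in\Sigma_t\cap f$, then $\sigma_x\le\|x\|1_{(0,t)}$. By (3), $\|x\|_{\mathcal L}\lesssim\|x\|_{\mathcal A}\lesssim t^\xi\|x\|$.

**(B2)⇒(B1).** We may assume $t=\nu(\Gamma)>0$ and $1_\Gamma\in f$. By (3), $t^\xi\eta(t)\approx\|1_\Gamma\|_{\mathcal L}\lesssim t^\xi\|1_\Gamma\|$.

This completes the proof of Theorem 1. ∎

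## 4. The exact role of $\mathbb W_+$

The hypothesis $\eta\in\mathbb W_+$ was used only to pass from (P$_\delta$) to (J1). We keep the normalization $u=1$.

**Theorem 3.** *Let $\eta\in\mathbb W$.*

*(a) Conditions (J2), (J3) and (P$_{1/2}$) are equivalent. In particular, (J2) and (J3) do not depend on $\xi$ or $\mu$.*

*(b) These conditions imply (J1) for every pair $(f,\nu)$ if and only if $\eta\in\mathbb W_+$.*

*Proof.* (a) We have already shown (J2)⇒(J3)⇒(P$_{1/2}$). Assume (P$_{1/2}$). Finitely many iterations give (P$_\delta$) for any fixed $\delta$. Take $a=(8\kappa^2)^{1/\xi}$ and $\delta=1/(2a)$.

For $x\in\mathcal L$ and $t>0$, put $F=\eta x^*$ and define $x_j$ by (4). The set $E_j=\operatorname{supp}(x_j-x_{j+1})$ has measure at most $a^{j+1}t$. Applying (P$_\delta$) $j+1$ times leaves a set $R_j\subset E_j$ with
$$\nu(R_j)\le2^{-j-1}t,\qquad \|1_{E_j\setminus R_j}\|\lesssim(j+1)\kappa^{j+1}\eta(a^{j+1}t)\lesssim(2\kappa)^j\eta(a^jt).$$
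The union $R=\bigcup_jR_j$ has measure at most $t$. Lemma 2, applied to the sequences $x_j1_{\mathcal D\setminus R}$, gives
$$\sigma_x(2t)\le\|x_01_{\mathcal D\setminus R}\|\lesssim\sup_{j\ge0}\,(2\kappa)^{2j}F(a^jt).$$
Since $(2\kappa)^{2j}a^{-j\xi}=2^{-j}$, (2) gives (J2).

(b) Sufficiency is part of Theorem 1. For necessity, take
$$\mathcal D=\mathbb Z,\qquad\nu(\{k\})=2^k,\qquad\|x\|=\sum_k\eta(2^k)|x(k)|.$$
A nonempty set of finite measure has a largest element, which carries at least half of its measure. Removing that element proves (P$_{1/2}$).

Suppose that (J1) holds. Applying it to $\{n-r,\dots,n-1\}$, which has measure less than $2^n$, gives
$$r\,\eta(2^{n-r})\le C\eta(2^n)\qquad(n\in\mathbb Z,\ r\ge1).$$
Fix an integer $r\ge2C$. For $2^n\le t<2^{n+1}$ we obtain $\eta(2^{-r-1}t)\le\eta(2^{n-r})\le\eta(t)/2$. Thus $\eta\in\mathbb W_+$. ∎

## 5. The applications

### Triebel–Lizorkin spaces

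Let $\mathcal D$ be the set of dyadic cubes in $\mathbb R^d$, and let $\nu_\alpha(\{Q\})=|Q|^\alpha$. For $s\in\mathbb R$, $0<p<\infty$ and $0<q\le\infty$, the quasi-Banach lattice $f=f^s_{p,q}$ is defined by
$$\|x\|=\Big\|\,\big\|\big(|Q|^{-s/d-1/2}x(Q)\chi_Q\big)_Q\big\|_{\ell^q}\Big\|_{L^p(\mathbb R^d)}.$$
Take $u(Q)=|Q|^{-s/d-1/2-\beta}$ with $\beta\in\mathbb R$. Normalizing the unit vectors in $f^{s_2}_{p_2,q_2}$, as in [HV], corresponds to $\beta=(s_2-s)/d-1/p_2$.

**Proposition 4** ([HV, §2.10]). *We have $\|1_\Gamma/u\|\approx\nu_\alpha(\Gamma)^{1/p}$ for all $\Gamma$ of finite measure if and only if $\alpha=1+\beta p$ and either $\beta\ne0$ or $p=q$.*

*Proof.* We use the usual lacunarity argument (compare [CDH, GH, HV]). Put $G_r(z)=\|(|Q|^\beta\chi_Q(z))_{Q\in\Gamma}\|_{\ell^r}$. Then
$$\|1_\Gamma/u\|=\|G_q\|_{L^p},\qquad\|G_p\|_{L^p}^p=\nu_{1+\beta p}(\Gamma).$$
If $\beta\neq0$, the numbers $|Q|^\beta$ with $Q\ni z$ are distinct terms of a geometric progression. Hence
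$$G_\infty\le G_r\le(1-2^{-d|\beta|r})^{-1/r}G_\infty\qquad(0<r<\infty),$$
with infinite values allowed. So $G_q\approx G_p$ if $\beta\ne0$, and trivially also if $p=q$. This proves sufficiency.

Conversely, single cubes force $\alpha=1+\beta p$. If $\beta=0$, the first $n$ generations of dyadic cubes in $[0,1)^d$ give $n^{1/q}\approx n^{1/p}$, so $p=q$. ∎

Assume these conditions, and take $\nu=\nu_\alpha$ and $\eta(t)=t^{1/p}$. Theorem 1 gives $\mathcal A^\xi_\mu=\mathcal L^\xi_\mu$. If $1/\tau=\xi+1/p$, then $\|x\|_{\mathcal L^\xi_\tau}^\tau=\sum_Q|u(Q)x(Q)|^\tau|Q|^\alpha$. Comparing exponents with the Besov sequence space $b^\gamma_{\tau,\tau}=f^\gamma_{\tau,\tau}$ gives
$$\mathcal A^\xi_\tau=\mathcal L^\xi_\tau=b^{\,s+d(1-\alpha)\xi}_{\tau,\tau}.\tag{6}$$

### Real interpolation

**Proposition 5.** *In the setting of Section 1, assume $\eta\in\mathbb W_+$, (J1) and (B1). Then $(f,\mathcal L^\xi_\mu)_{\theta,r}=\mathcal L^{\theta\xi}_r$ for $0<\theta<1$ and $0<r\le\infty$, with equivalent quasi-norms.*

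*Proof.* Assume $u=1$. Write $N'=N_{\theta\xi,r}$, $F=\eta x^*$ and
$$k(t)=\inf_{x=y+z}\big(\|y\|+t^{-\xi}\|z\|_{\mathcal L^\xi_\mu}\big).$$
This is the $K$-functional at $t^{-\xi}$, so the interpolation quasi-norm is a constant multiple of $N'(k)$. By (J3), $\sigma_x\lesssim k$. Hence (B3), with parameters $(\theta\xi,r)$, gives $N'(F)\lesssim N'(k)$.

Conversely, let $N'(F)<\infty$. Split $x=y_t+z_t$ with $y_t=x1_{\{|x|\le x^*(t)\}}$. Estimates (5) and (2), with parameters $(\theta\xi,r)$, give $N'(t\mapsto\|y_t\|)\lesssim N'(F)$. Since $z_t^*\le x^*1_{(0,t)}$, doubling gives
$$\eta z_t^*\lesssim\sup_{j\ge1}F(2^{-j}t)\,1_{(0,2^{1-j}t)}.$$
Fix $\zeta\in(\theta\xi,\xi)$. By (2) and (3),
$$t^{-\xi}\|z_t\|_{\mathcal L^\xi_\mu}\lesssim\big\|\big(2^{-j\xi}F(2^{-j}t)\big)_{j\ge1}\big\|_{\ell^\mu}\lesssim\sup_{j\ge1}2^{-j\zeta}F(2^{-j}t).$$
The value of $N'$ on the $j$-th function on the right is $2^{-j(\zeta-\theta\xi)}N'(F)$. So (2) gives $N'(k)\lesssim N'(F)$. ∎

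Finally, let $0<\tau<p$ and $\gamma\ne s$. Choose
$$\xi=\frac1\tau-\frac1p,\qquad \alpha=1-\frac{\gamma-s}{d\xi},\qquad \beta=\frac{\alpha-1}p\neq0.$$
Proposition 5 and (6) give the interpolation theorem [HV, Theorem 2.11.1]:
$$(f^s_{p,q},b^\gamma_{\tau,\tau})_{\theta,\tau_\theta}=b^{(1-\theta)s+\theta\gamma}_{\tau_\theta,\tau_\theta},\qquad\frac1{\tau_\theta}=\frac{1-\theta}p+\frac\theta\tau .$$
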